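\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\der}{\mathrm d}
\newcommand{\p}{\partial}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Sk}{\mathcal S}

\title[Arrival directions from unknown sources]{A non-trapping manifold is determined by the arrival directions from unknown sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A point source inside a manifold is seen from the boundary in a certain set of directions. We show that these sets determine every non-trapping Riemannian or reversible Finsler manifold with strictly convex boundary, in every dimension $n\geq2$. No travel times are used. This removes the genericity assumption from a theorem of Lassas, Saksala and Zhou. For a random dense sequence of sources it is enough to know the union of the sets. If geodesics may be trapped, then a boundary layer with a strictly convex foliation is still determined, but the whole manifold need not be.
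\end{abstract}

\maketitle

\section{Introduction}

Suppose that a body contains many point sources at unknown locations, and that signals travel from them to the surface along geodesics. The observers on the surface have no clocks. They record only the directions from which the signals arrive. We ask whether these records determine the geometry of the body.

Lassas, Saksala and Zhou \cite{LSZ} posed this problem for non-trapping Riemannian manifolds with strictly convex boundary and solved it for generic metrics. We solve it for all such metrics, and for Finsler metrics as well. We also show that the observers need not know which signals come from a common source, and that uniqueness fails without the non-trapping assumption.

\subsection*{Statement of the results}

Throughout, $(M,F)$ is a smooth, compact and connected Finsler manifold of dimension $n\geq2$ with non-empty, strictly convex boundary. Strict convexity means that a boundary defining function $\rho\geq0$ satisfies $(\rho\circ\gamma)''(0)<0$ for every geodesic $\gamma$ of an extension of $M$ that is tangent to $\p M$ at time zero. We call $F$ \emph{reversible} if $F(-v)=F(v)$. When we compare two manifolds, their boundaries are identified by a given diffeomorphism and denoted by $\p M$.

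Let $\pi\colon SM\to M$ be the unit sphere bundle and $\phi_t$ the geodesic flow. The exit time $\tau(v)\in[0,\infty]$ is the length of the maximal forward geodesic in $M$ with initial velocity $v$. We say that $v$ \emph{escapes} if $\tau(v)<\infty$, and that $M$ is \emph{non-trapping} if every $v$ escapes. If $v$ escapes and $w=\phi_{\tau(v)}(v)\in S_zM$, then the \emph{exit covector} of $v$ is
\[
\beta(v)=\frac{\p F}{\p v^j}(w)\,\der x^j\Big|_{T_z\p M}\in T_z^*\p M .
\]
For a Riemannian metric this is the tangential part of the exit direction, with its index lowered.

\begin{definition}
\label{def:data}
The \emph{sky} of a point $x\in M$ is the set
\[
\Sigma(x)=\{\beta(v);\ v\in S_xM\text{ escapes}\}\subset T^*\p M .
\]
The \emph{scattering data} and the \emph{merged data} of a set of sources $Q\subset\inte M$ are, respectively,
\[
\Sk(Q)=\{\Sigma(q);\ q\in Q\}
\qquad\text{and}\qquad
W(Q)=\bigcup_{q\in Q}\Sigma(q).
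\]
\end{definition}

The family $\Sk(Q)$ is not indexed by the sources. The merged data form a single subset of $T^*\p M$.

\begin{definition}
\label{def:equivalent}
The manifolds $(M_1,F_1)$ and $(M_2,F_2)$ are \emph{equivalent} if there are a diffeomorphism $\psi\colon M_1\to M_2$ and a function $u\in C^\infty(M_1)$ such that
\[
F_2\circ\der\psi=F_1+\der u,\qquad \psi|_{\p M}=\id,\qquad u|_{\p M}=0 .
\]
\end{definition}

Adding $\der u$ changes neither the oriented geodesics nor their exit covectors, so equivalent manifolds have the same skies. If both metrics are reversible, then $\der u$ is both even and odd on each tangent space. In that case $u=0$ and $\psi$ is an isometry.

\begin{theorem}
\label{thm:main}
Let $(M_i,F_i)$, $i\in\{1,2\}$, be non-trapping Finsler manifolds with strictly convex boundary, and let $Q_i\subset\inte M_i$ be dense. If $\Sk_1(Q_1)=\Sk_2(Q_2)$, then the manifolds are equivalent. In particular, if the metrics are Riemannian, or merely reversible, then there is an isometry $M_1\to M_2$ that fixes the boundary.
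\end{theorem}

\begin{theorem}
\label{thm:merged}
Let $(M_i,F_i)$, $i\in\{1,2\}$, be non-trapping Finsler manifolds with strictly convex boundary, and let $Q_i\subset\inte M_i$ be dense. Suppose that
\begin{enumerate}[(i)]
\item $Q_2$ is countable, and no two distinct points of $Q_2$ are conjugate along any geodesic;
\item $W_1(Q_1)=W_2(Q_2)$.
\end{enumerate}
Then the manifolds are equivalent.
\end{theorem}

\begin{remark}
Condition (i) places no restriction on the metric. By Sard's theorem the points conjugate to a given point form a null set. Hence a sequence of sources drawn independently from a positive probability density is almost surely dense and satisfies (i). We do not know whether the assumption on conjugate sources can be dropped.
\end{remark}

The next two theorems allow trapped geodesics.

\begin{theorem}
\label{thm:layer}
Let $(M_i,F_i)$, $i\in\{1,2\}$, be reversible Finsler manifolds with strictly convex boundary. Suppose that
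\begin{enumerate}[(i)]
\item $f\colon M_1\to[0,\infty)$ is smooth, $f^{-1}(0)=\p M$, and $S>0$;
\item on $f^{-1}[0,S)$ we have $\der f\neq0$, and every geodesic $\gamma$ there satisfies $(f\circ\gamma)''<0$ wherever $(f\circ\gamma)'=0$;
\item $\Sk_1(\inte M_1)=\Sk_2(\inte M_2)$.
\end{enumerate}
Then there is an isometric embedding $f^{-1}[0,S)\to M_2$ that fixes the boundary.
\end{theorem}

\begin{theorem}
\label{thm:example}
For every $n\geq2$ the closed $n$-ball $M$ carries two non-isometric Riemannian metrics with strictly convex boundary that have the same scattering data $\Sk(\inte M)$.
\end{theorem}

\subsection{Comparison with the generic result and with lens rigidity}

The data in \cite{LSZ} consist of tangent vectors instead of covectors. The two forms carry the same information, since in either form the union of the skies is the unit ball bundle of the boundary metric. The generic condition of \cite{LSZ} bounds the number of geodesics of equal length between two points. It excludes every medium in which a continuous family of rays from one point refocuses at another. This happens, for example, in a spherically symmetric ball of dimension three as soon as a non-radial ray turns through the angle $\pi$ around the center.

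Without such a condition a sky can overlap itself, or another sky, in an open set. The sky of a point, given as a set, then does not reveal how its branches continue. We do not try to prove that different points have different skies. Instead we recover the arrival times along each sky up to a constant, and show that these timed skies separate points.

On a reversible manifold $\Sk(\inte M)$ determines the scattering relation, because the two ends of a geodesic belong to the same skies. Some Riemannian cases of theorems \ref{thm:main} and \ref{thm:layer} are therefore covered by the rigidity theorems for simple surfaces \cite{PU} and for convex foliations in dimensions $n\geq3$ \cite{SUV}. Theorem \ref{thm:main} needs neither simplicity nor a foliation. Finsler metrics are not determined by their lens data \cite{Ivanov,ES}. The merged data do not pair the two ends of a geodesic, and to our knowledge theorem \ref{thm:merged} is new even for simple Riemannian metrics.

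\subsection{Relation to earlier methods}

Our timed skies have a counterpart in the approach of de Hoop, Ilmavirta, Lassas and Saksala \cite{dHILS} to the broken scattering relation. Following Kurylev, Lassas and Uhlmann \cite{KLU}, they represent an interior point by a \emph{focusing family}: a family of boundary directions together with the times at which the geodesics are to meet. Their data contain lengths, and the times are read off from those. Our data contain none, and the main task is to produce the times.

The proof of theorem \ref{thm:layer} takes two ideas from \cite{dHILS}. Near a strictly convex boundary more than half of all directions escape at once, and reversibility supplies the rest. The data can then be moved across the recovered layer and the argument repeated.

The passage through a map that preserves unparametrized geodesics also appears in \cite{LSZ}. Our use of the Hilbert form in lemma \ref{lma:times} is a version of Carath\'eodory's theorem on absolute optical instruments \cite[Section 4.2]{BW}; see also \cite{AP}. The curves of tangent planes in lemma \ref{lma:planes} are the Jacobi curves of \cite{AZ}. The word sky is borrowed from Lorentzian geometry.

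\subsection{Related problems}

Most results on interior sources use time measurements. A Riemannian manifold is determined by its boundary distance functions \cite{KKL} and by differences of distances \cite{LS}. The Finsler case is studied in \cite{dHILS-bdf,dHIKS}. The paper \cite{dHILS-bdf} also explains how Finsler metrics arise in elasticity, where $\beta$ is the horizontal slowness of an arriving wave. Wave front shapes together with travel times are used in \cite{dHHILU}, and unlabeled families of waves from point sources in \cite{ISTU}.

The result closest to theorem \ref{thm:merged} is \cite{dHILS-stable}. There the superposed arrival times from unknown sources in a simple Riemannian manifold are separated by their smoothness, and the manifold is reconstructed stably. Lemma \ref{lma:separate} rests on a similar idea. We allow conjugate points and discard the times, but we prove only uniqueness.

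\section{Outline of the proofs}

This section reduces theorems \ref{thm:main}, \ref{thm:merged} and \ref{thm:layer} to auxiliary results that are proven later. The example for theorem \ref{thm:example} is in the appendix. The steps are the following.

\begin{itemize}
\item Skies of non-conjugate points are transverse. Hence a sky contained in the merged data is contained in the sky of a single source.
\item If every sky of $M_1$ is contained in a sky of $M_2$, then the corresponding points can be matched smoothly near every point of a dense set.
\item A smooth matching preserves arrival times up to a shift that depends only on the source. Thus it takes focusing families to focusing families.
\item A focusing family determines its focus, so the local matchings fit together.
\item When there are trapped geodesics, short geodesics give the matching near the boundary. Reversibility gives the metric there in all directions, and we continue inward along the foliation.
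\end{itemize}

\subsection{Coordinates on the sphere bundle}

We recall some consequences of strict convexity. The escaping vectors form an open subset of $SM$ on which $\tau$ and $\beta$ are continuous \cite[Lemma 13]{dHILS}. This set contains all outward and tangential vectors at the boundary, and $\tau$ vanishes on these.

Let $B\subset T^*\p M$ be the open unit ball bundle of the norm dual to $F|_{T\p M}$. The Legendre transform takes $S_zM$ to a strictly convex hypersurface, and restriction to $T_z\p M$ projects this hypersurface along the conormal line. Therefore $\beta$ maps the outward unit vectors diffeomorphically onto $B$, and the tangential ones onto $\p B$. Each $\eta\in B$ is thus the exit covector of exactly one maximal geodesic. Its length $\ell(\eta)\in(0,\infty]$ is continuous and tends to zero as $\eta\to\p B$.

Let $E\subset SM$ consist of the escaping vectors that are not tangent to $\p M$. Their geodesics exit transversally, so by the implicit function theorem
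\[
(\beta,\tau)\colon E\to\{(\eta,t)\in B\times[0,\infty);\ t\leq\ell(\eta)\}
\]
is a diffeomorphism of manifolds with boundary. The kernel of $\der\beta$ is spanned by the geodesic vector field $X$.

The Hilbert form $\alpha=\frac{\p F}{\p v^j}\der x^j$ on $SM$ satisfies $\alpha(X)=1$, is invariant under the flow, and vanishes on the vertical spaces $V_v=\ker\der\pi_v$. Its pullback by the map $v\mapsto\phi_{\tau(v)}(v)$ is $\alpha+\der\tau$. By the definition of $\beta$, this pullback is also $\beta^*\lambda$, where $\lambda$ is the canonical one-form of $T^*\p M$. Hence
\begin{equation}
\label{eq:hilbert}
\alpha=\beta^*\lambda-\der\tau\qquad\text{on }E.
\end{equation}

Since $X$ is not vertical, $\beta$ is an immersion on each fiber of $E$. For $v\in E$ we denote the tangent plane of the corresponding branch of the sky by
\[
J(v)=\der\beta(V_v)\subset T_{\beta(v)}B .
\]
We view $J$ as a smooth map from $E$ to the Grassmann bundle of $(n-1)$-planes in $TB$. In particular, $J(v)$ determines $\beta(v)$.

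\subsection{Auxiliary results}

\begin{lemma}[Proven in section \ref{sec:planes}]
\label{lma:separate}
Let $M_1$ and $M_2$ be non-trapping. Let $Q\subset\inte M_2$ be a countable set in which no two distinct points are conjugate. If $p\in\inte M_1$ and $\Sigma_1(p)\subset W_2(Q)$, then $\Sigma_1(p)\subset\Sigma_2(q)$ for some $q\in Q$.
\end{lemma}

\begin{proposition}[Proven in section \ref{sec:focusing}]
\label{prop:inclusion}
Let $M_1$ and $M_2$ be non-trapping with $B_1=B_2$, and let $O\subset M_1$ be relatively open. Suppose that for every $p$ in a dense subset of $O$ there is $q\in M_2$ with $\Sigma_1(p)\subset\Sigma_2(q)$. Then there are an injective local diffeomorphism $\psi\colon O\to M_2$ and a function $u\in C^\infty(O)$ such that $F_2\circ\der\psi=F_1+\der u$. On $O\cap\p M$ we have $\psi=\id$ and $u=0$.
\end{proposition}

Thus, if the boundary metric is known, sources that fill only an open part of the manifold determine the geometry of that part.

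\begin{proposition}[Proven in section \ref{sec:layer}]
\label{prop:collar}
Let $M_1$ and $M_2$ be reversible with $\Sk_1(\inte M_1)=\Sk_2(\inte M_2)$. Then there is an isometry between neighborhoods of their boundaries that fixes $\p M$.
\end{proposition}

In the setting of theorem \ref{thm:layer} we write $L_s=f^{-1}[0,s)$. If $s<S$ and $C$ is large, then by compactness the second derivative of $e^{-Cf}$ along unit speed geodesics in $\overline{L_s}$ has a positive lower bound. It follows that a geodesic which starts in $L_S$ with $\der f(v)\leq0$ reaches $\p M$, and that $f$ decreases strictly along it.

An isometric embedding $\psi\colon L_s\to M_2$ that fixes $\p M$ will be called a \emph{layer isometry}. Fix a smooth unit vector field $\xi$ on $L_S$ with $\der f(\xi)<0$. A layer isometry preserves the length and the exit covector of the geodesic starting at $\xi(x)$. It is therefore unique, and given by
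\begin{equation}
\label{eq:formula}
\psi=\pi\circ(\beta_2,\tau_2)^{-1}\circ(\beta_1,\tau_1)\circ\xi .
\end{equation}

\begin{lemma}[Proven in section \ref{sec:layer}]
\label{lma:propagation}
In the setting of theorem \ref{thm:layer}, let $\psi\colon L_s\to M_2$ be a layer isometry with $0<s<S$. Then the following hold.
\begin{enumerate}[(i)]
\item Formula \eqref{eq:formula} extends $\psi$ smoothly to a neighborhood of $\overline{L_s}$, and the extension embeds $\overline{L_s}$ isometrically.
\item The manifolds $\widehat M_1=M_1\setminus L_s$ and $\widehat M_2=M_2\setminus\psi(L_s)$ have strictly convex boundaries. When these are identified by $\psi$, we have $\widehat\Sk_1(\inte\widehat M_1)=\widehat\Sk_2(\inte\widehat M_2)$.
\item There are maps $\kappa\colon\widehat B\to B$ and $\theta\colon\widehat B\to\R$, independent of $i$, such that $\beta_i=\kappa\circ\widehat\beta_i$ and $\tau_i=\widehat\tau_i+\theta\circ\widehat\beta_i$ on $\widehat E_i$.
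\end{enumerate}
\end{lemma}

Here the hats indicate objects defined on $\widehat M_i$.

\subsection{Proofs of the theorems}

\begin{proof}[Proof of theorems \ref{thm:main} and \ref{thm:merged}]
In both theorems $W_1(Q_1)=W_2(Q_2)$. Since $Q_i$ is dense and $\beta_i$ is continuous on $SM_i$, the closure of $W_i(Q_i)$ is $\overline{B_i}$. Hence $B_1=B_2$.

For every $p\in Q_1$ there is $q\in Q_2$ with $\Sigma_1(p)\subset\Sigma_2(q)$. In theorem \ref{thm:main} this follows from the assumption, and in theorem \ref{thm:merged} from lemma \ref{lma:separate}. We apply proposition \ref{prop:inclusion} with $O=M_1$. The image of $\psi$ is open and compact, and $M_2$ is connected, so $\psi$ is a diffeomorphism onto $M_2$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:layer}]
Let $s$ be the supremum of those $s'\leq S$ for which $L_{s'}$ admits a layer isometry. Proposition \ref{prop:collar} gives $s>0$. By uniqueness these isometries combine to a layer isometry $\psi$ of $L_s$.

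Suppose that $s<S$. By lemma \ref{lma:propagation}(ii) we may apply proposition \ref{prop:collar} to $\widehat M_1$ and $\widehat M_2$. For some $\delta\in(0,S-s)$ we obtain an isometric embedding $\widehat\psi\colon f^{-1}[s,s+\delta)\to\widehat M_2$ that agrees with $\psi$ on $f^{-1}(s)$. It is given by the analogue of \eqref{eq:formula} on $\widehat M_i$. By lemma \ref{lma:propagation}(iii) it is then also given by \eqref{eq:formula} itself. So $\psi$ and $\widehat\psi$ are restrictions of one smooth map. Their images are disjoint, and hence this map is a layer isometry of $L_{s+\delta}$. This contradicts the choice of $s$.
\end{proof}

\section{Tangent planes of skies}
\label{sec:planes}

We first show that the tangent plane of a sky locally determines the position of the source on the geodesic. We then prove lemma \ref{lma:separate}.

\begin{lemma}
\label{lma:planes}
The map $J$ is an immersion on $E$. If $v\in E$, $t>0$ and $J(v)\cap J(\phi_t v)\neq0$, then $\pi(v)$ and $\pi(\phi_tv)$ are conjugate along the geodesic of $v$.
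\end{lemma}

\begin{proof}
We have $\ker\der J\subset\ker\der\beta=\R X$, so for the first claim we must show that $\der J(X)\neq0$. Since $\beta\circ\phi_t=\beta$,
\[
J(\phi_tv)=\der\beta_v\big(\der\phi_{-t}V_{\phi_tv}\big).
\]
If this curve of planes had zero velocity at $t=0$, then every vertical vector field $Y$ would satisfy $[X,Y]_v\in V_v\oplus\R X$. Identify $Y_v$ with a vector of $T_{\pi(v)}M$ tangent to the unit sphere at $v$. From $\der\pi(X_v)=v$ we get $\der\pi([X,Y]_v)=-Y_v$. This is not a multiple of $v$ unless $Y_v=0$, which proves the first claim.

For the second claim, there are non-zero $Y\in V_v$ and $Y'\in V_{\phi_tv}$ with $\der\phi_tY-Y'\in\R X$. The form $\alpha$ vanishes on both terms, so $\der\phi_tY=Y'$. The Jacobi field $s\mapsto\der\pi(\der\phi_sY)$ is then non-trivial and vanishes at $s=0$ and $s=t$.
\end{proof}

\begin{lemma}
\label{lma:curve}
Let $\iota_j\colon K_j\to N$ be countably many immersions of compact manifolds, possibly with boundary. Let $c$ be a smooth curve in $N$ whose image lies in $\bigcup_j\iota_j(K_j)$. Then the sets
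\[
I_j=\{t;\ \dot c(t)\in\der\iota_j(TK_j)\}
\]
are closed, and they cover all but countably many values of $t$.
\end{lemma}

\begin{proof}
The map $\der\iota_j\colon TK_j\to TN$ is proper, so $I_j$ is closed. Each set $c^{-1}(\iota_j(K_j))$ has only countably many isolated points. If $t$ is a non-isolated point of it, choose $t_k\to t$ with $t_k\neq t$ and $c(t_k)=\iota_j(y_k)$. After passing to a subsequence, $y_k\to y$. A neighborhood of $y$ is embedded by $\iota_j$, and its image contains $c(t)$ and $c(t_k)$ for large $k$. Hence $\dot c(t)\in\der\iota_j(T_yK_j)$.
\end{proof}

\begin{proof}[Proof of lemma \ref{lma:separate}]
Let $v\colon[0,1]\to S_pM_1$ be a regular curve. Then $c=\beta_1\circ v$ is a regular curve in $W_2(Q)$. We apply lemma \ref{lma:curve} to the immersions $\beta_2\colon S_qM_2\to T^*\p M$, $q\in Q$. Since $\dot c\neq0$ and the sources are not conjugate, lemma \ref{lma:planes} shows that the closed sets $I_q$ are pairwise disjoint. Together with countably many single points they partition $[0,1]$.

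Sierpi\'nski's theorem \cite[Theorem 6.1.27]{Engelking} states that a countable cover of a continuum by pairwise disjoint closed sets has at most one non-empty member. Thus $I_q=[0,1]$ for one $q$, and $c$ lies in $\Sigma_2(q)$. This $q$ is determined by $\dot c(0)$. Every point of the sphere $S_pM_1$ is reached by a regular curve with a prescribed initial point and velocity. Therefore $\Sigma_1(p)\subset\Sigma_2(q)$.
\end{proof}

\section{From skies to focusing families}
\label{sec:focusing}

This section contains the proof of proposition \ref{prop:inclusion}.

\subsection{Matching the sources locally}

Let the assumptions of proposition \ref{prop:inclusion} hold, and set
\[
\mathcal C=\{(p,q)\in M_1\times M_2;\ \Sigma_1(p)\subset\Sigma_2(q)\}.
\]
The skies $\Sigma_i(x)=\beta_i(S_xM_i)$ are compact and depend continuously on $x$ in the Hausdorff topology. So $\mathcal C$ is compact, and every $p\in O$ is the first component of a pair in $\mathcal C$. The maps $\beta_i\colon E_i\to B$ are proper, because $\ell_i$ is finite and continuous.

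\begin{lemma}
\label{lma:tangent}
Let $p\in\inte M_1$. If $(p,q)\in\mathcal C$ and $v\in S_pM_1$, then there is $w\in S_qM_2\cap E_2$ with $J_2(w)=J_1(v)$. There are only finitely many $q$ with $(p,q)\in\mathcal C$.
\end{lemma}

\begin{proof}
The sky $\Sigma_1(p)$ is a compact subset of $B$, so $K=S_qM_2\cap\beta_2^{-1}(\Sigma_1(p))$ is a compact subset of $E_2$. Cover $K$ by finitely many compact sets $K_j\subset K$, each of which has a neighborhood in $S_qM_2$ that is embedded by $\beta_2$. The closed sets $S_pM_1\cap\beta_1^{-1}(\beta_2(K_j))$ cover $S_pM_1$. Hence the union of their interiors is dense.

Near an interior point $v$ of one of these sets, the immersion $\beta_1|_{S_pM_1}$ takes its values in an embedded branch of $\Sigma_2(q)$. Both have dimension $n-1$, so $J_1(v)=J_2(w)$ for some $w\in K$. By the compactness of $K$ the same holds for all $v\in S_pM_1$.

For a fixed $v$, the set $J_2^{-1}(J_1(v))$ is a closed subset of a compact orbit of the flow, and it is discrete by lemma \ref{lma:planes}. It is therefore finite. Every admissible $q$ is the base point of one of its elements.
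\end{proof}

\begin{lemma}
\label{lma:selection}
Every non-empty open subset of $O$ contains a non-empty open set $O'\subset\inte M_1$ on which there is a local diffeomorphism $\psi\colon O'\to\inte M_2$ with $\Sigma_1(p)\subset\Sigma_2(\psi(p))$ for all $p\in O'$.
\end{lemma}

\begin{proof}
Choose a closed coordinate ball $A\subset SM_1$ whose base points are interior points of the given set. The set $\beta_2^{-1}(\beta_1(A))\subset E_2$ is compact. By lemma \ref{lma:planes} it can be covered by finitely many compact sets $P_j\subset E_2$, each of which has a neighborhood embedded by $J_2$. The sets
\[
A_j=\{v\in A;\ J_2(w)=J_1(v)\text{ and }(\pi v,\pi w)\in\mathcal C\text{ for some }w\in P_j\}
\]
are closed, and by lemma \ref{lma:tangent} they cover $A$. One of them therefore contains a non-empty open set $U$, which we may take to have connected fibers.

On $U$ the vector $w=H(v)$ is obtained by composing $J_1$ with the inverse of an embedding, so $H$ is smooth. Since $J_2\circ H=J_1$ is an immersion and the dimensions agree, $\der H$ is invertible. In particular $H$ takes its values in the interior of $E_2$, that is, over $\inte M_2$.

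By lemma \ref{lma:tangent} the map $\pi\circ H$ takes finitely many values on each fiber of $U$. It is thus constant on the fibers, and $\pi\circ H=\psi\circ\pi$ for a smooth map $\psi$ on $O'=\pi(U)$. As $\pi\circ H$ is a submersion, so is $\psi$.
\end{proof}

\subsection{Recovering the arrival times}

The next lemma allows trapped geodesics, and we will use it again in section \ref{sec:layer}. For a local diffeomorphism $\psi$ we write
\[
\psi_\pm(v)=\frac{\pm\der\psi(v)}{F_2(\pm\der\psi(v))}.
\]

\begin{lemma}
\label{lma:times}
Let $O'\subset\inte M_1$ be open, and let $\psi\colon O'\to\inte M_2$ be a local diffeomorphism with $\Sigma_1(p)\subset\Sigma_2(\psi(p))$ for all $p\in O'$. Let $D$ be the open set of those $v\in SO'$ for which both $v$ and $\psi_+(v)$ escape. Then $\beta_2\circ\psi_+=\beta_1$ on $D$. Moreover, the function $\tau_1-\tau_2\circ\psi_+$ is locally on $D$ of the form $u\circ\pi$, and
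\begin{equation}
\label{eq:gauge}
F_2(\der\psi(v))=F_1(v)+\der u(v),\qquad v\in D.
\end{equation}
\end{lemma}

\begin{proof}
Let $D_\pm$ be the set of those $v\in D$ for which $\psi_\pm(v)$ escapes and $\beta_2(\psi_\pm(v))=\beta_1(v)$.

We first show that $D_+\cup D_-$ is dense in $D$. Let $v\in D$, and let $\sigma$ be the maximal geodesic of $M_2$ with exit covector $\beta_1(v)$. For small $|t|$ this covector lies in the sky of $c(t)=\psi(\pi(\phi_tv))$. So the regular curve $c$ lies on $\sigma$, which is a countable union of compact arcs. By lemma \ref{lma:curve}, for all but countably many $t$ the vector $\dot c(t)$ is a non-zero multiple of a velocity vector of $\sigma$. For these $t$ we have $\phi_tv\in D_+\cup D_-$.

Now fix a sign and suppose that $D_\pm$ contains a non-empty open set. On that set \eqref{eq:hilbert} gives
\[
\psi_\pm^*\alpha_2=\alpha_1+\der(\tau_1-\tau_2\circ\psi_\pm).
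\]
The map $\psi_\pm$ takes fibers to fibers, so $\psi_\pm^*\alpha_2$ and $\alpha_1$ both vanish on vertical vectors. Thus locally $\tau_1-\tau_2\circ\psi_\pm=u\circ\pi$. Evaluating the identity on $X_1$ and using the homogeneity of $F_2$, we obtain
\[
\pm F_2(\pm\der\psi(v))=F_1(v)+\der u(v).
\]
With the lower sign, $F_1(v)+F_2(-\der\psi(v))$ would be linear on an open cone. This is impossible, since both terms are convex and the Hessian of $F_1$ has rank $n-1\geq1$. Hence $D_-$ has empty interior.

The set $D\setminus D_+$ is open, and $D_-$ is dense in it. If it contained a point of $D_-$, then $\psi_-(v)$ would escape for all nearby $v$, and by continuity $D_-$ would contain a neighborhood of that point. Therefore $D_+=D$, and the computation with the upper sign proves the remaining claims.
\end{proof}

\subsection{Focusing families}

On a non-trapping manifold we define the \emph{focusing family} of $x\in M$ to be
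\[
\Lambda(x)=\{(\beta(v),\tau(v));\ v\in S_xM\}\subset\overline B\times\R .
\]
It is compact and depends continuously on $x$. We write $\Lambda(x)+c$ for its translate by $c\in\R$ in the time variable.

\begin{lemma}
\label{lma:focus}
Let $M$ be non-trapping and $x,y\in\inte M$. If $\Lambda(x)=\Lambda(y)+c$, then $c=0$ and $x=y$.
\end{lemma}

\begin{proof}
By symmetry we may assume $c\geq0$. The assumption implies that every $v\in S_xM$ satisfies $\tau(v)>c$ and $\pi(\phi_cv)=y$. Suppose that $c>0$. A shortest curve from $x$ to $\p M$ is a geodesic, and it passes through $y$ at time $c$ before it ends. Replace its initial part by any other geodesic of length $c$ from $x$. The result is a shortest curve with a corner at $y$, which is impossible. So $c=0$ and $x=y$.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:inclusion}]
For $p\in O$ we look for $q\in M_2$ and $c\in\R$ such that
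\begin{equation}
\label{eq:match}
\Lambda_1(p)=\Lambda_2(q)+c .
\end{equation}

\textbf{(I) Existence.} Let $\psi\colon O'\to\inte M_2$ be as in lemma \ref{lma:selection}. In lemma \ref{lma:times} we have $D=SO'$. The fibers are connected, so $u$ is a smooth function on $O'$. Since $\psi_+$ maps $S_pM_1$ onto $S_{\psi(p)}M_2$, the pair $(\psi(p),u(p))$ solves \eqref{eq:match}. The union $O^*$ of all such sets $O'$ is open and dense in $O$. The exit times are bounded, so by compactness \eqref{eq:match} has a solution for every $p\in O$.

\textbf{(II) Uniqueness.} The family $\Lambda_i(x)$ meets $\p B\times\R$ if and only if $x\in\p M$. In that case the intersection lies over $x$ and at time zero. Hence for $p\in\p M$ the only solution is $(q,c)=(p,0)$, and for $p\in\inte M_1$ every solution has $q\in\inte M_2$. By lemma \ref{lma:focus} on $M_2$, the solution is always unique. We denote it by $(\psi(p),u(p))$. These maps extend all the local ones of step (I). They are continuous, since the graph is closed and the values lie in a compact set. By lemma \ref{lma:focus} on $M_1$, the map $\psi$ is injective.

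\textbf{(III) Smoothness.} For $v\in E_1$ with $\pi(v)\in O$, set
\[
H(v)=(\beta_2,\tau_2)^{-1}\big(\beta_1(v),\tau_1(v)-u(\pi v)\big)\in E_2 .
\]
By \eqref{eq:match} this is well defined and $\pi\circ H=\psi\circ\pi$. The map $H$ is continuous. Over $O^*$ it equals $\psi_+$, which preserves $\beta$ and maps fibers diffeomorphically onto fibers. So $J_2\circ H=J_1$ over $O^*$, and by continuity over all of $O$.

The immersion $J_2$ has smooth local left inverses, so the continuous map $H$ is smooth. Since $J_1$ is an immersion, $\der H$ is invertible. Every point of $O$, including a boundary point, is the base point of a vector in the open set $E_1$. It follows that $\psi$ and $u$ are smooth on $O$ and that $\der\psi$ is invertible. Finally, \eqref{eq:gauge} holds over $O^*$ and hence over $O$.
\end{proof}

\section{Short geodesics and layer stripping}
\label{sec:layer}

When geodesics can be trapped, a sky need be neither compact nor connected. We then start from the geodesics that are almost tangent to the boundary. The last step of the first proof below follows \cite[Lemma 10]{dHILS}, and the second proof is modeled on \cite[Lemma 11]{dHILS}.

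\begin{proof}[Proof of proposition \ref{prop:collar}]
The union of the skies of the interior points of $M_i$ is $B_i$, so $B_1=B_2=B$. Let $\mathcal U$ be the intersection of $B$ with a small open neighborhood of $\p B$. We choose it so that, in both manifolds, the geodesics with exit covector in $\mathcal U$ are too short to have conjugate points or self-intersections. Set $G_i=\beta_i^{-1}(\mathcal U)$ and $N_i=\pi(G_i)$. Then $N_i$ is an open neighborhood of $\p M$, and $\beta_i\colon G_i\to\mathcal U$ is proper.

By lemma \ref{lma:planes}, $J_i$ is a proper injective immersion of $G_i$ into the Grassmann bundle over $\mathcal U$, and so it is a closed embedding. Similarly, for an interior point $x$ the map $\beta_i$ embeds $S_xM_i\cap G_i$ onto $\Sigma_i(x)\cap\mathcal U$.

Let $v\in G_1$ have an interior base point $x$, and choose $y\in\inte M_2$ with $\Sigma_2(y)=\Sigma_1(x)$. Equal submanifolds have equal tangent planes, so $J_1(v)=J_2(w)$ for some $w\in S_yM_2\cap G_2$. By symmetry, and after taking closures, $J_1(G_1)=J_2(G_2)$. Thus $H=J_2^{-1}\circ J_1\colon G_1\to G_2$ is a diffeomorphism, and $\pi(H(v))=y$ for every $v\in S_xM_1\cap G_1$.

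By continuity $\pi\circ H$ is also constant on the fibers over the boundary. The same applies to $H^{-1}$. Hence $H$ covers a diffeomorphism $\psi\colon N_1\to N_2$, and $\Sigma_2(\psi(x))=\Sigma_1(x)$ at interior points. If $z\in\p M$, then $\psi(z)$ lies on every geodesic of $M_2$ with exit covector in $\mathcal U\cap T_z^*\p M$. These geodesics end at $z$ and can be arbitrarily short, so $\psi(z)=z$.

We now apply lemma \ref{lma:times} to $\psi$. The map $\psi_+$ is continuous up to the boundary and preserves the compact set of outward and tangential vectors there. Let $\rho$ be a boundary defining function of $M_1$. Since escaping is an open condition, there is $c>0$ such that $D$ contains
\[
D'=\{v\in SM_1;\ 0<\rho(\pi v)<c,\ \der\rho(v)<c\}.
\]
The fibers of $D'$ are connected, so \eqref{eq:gauge} holds on $D'$ with a single function $u$. If $|\der\rho(v)|<c$, then it holds for both $v$ and $-v$, and reversibility gives $\der u(v)=0$. Such vectors span the tangent space, so $\der u=0$. Thus $F_2\circ\der\psi=F_1$ on $D'$. For every unit vector $v$ over $\{0<\rho<c\}$, either $v$ or $-v$ lies in $D'$. By reversibility and continuity, $\psi$ is an isometry on $\{\rho<c\}$.
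\end{proof}

\begin{proof}[Proof of lemma \ref{lma:propagation}]
(i) Let $f(x)=s$, and follow the geodesic of $M_2$ with exit covector $\eta=\beta_1(\xi(x))$ backward from the boundary. For times less than $t=\tau_1(\xi(x))$ it is the image under $\psi$ of the corresponding geodesic of $M_1$. For times close to $t$ it stays outside $\psi(L_{s/2})$, which is a neighborhood of $\p M$. Hence $\ell_2(\eta)>t$, and \eqref{eq:formula} defines a smooth map from a neighborhood of $x$ into $\inte M_2$. By continuity $F_2\circ\der\psi=F_1$ over $\overline{L_s}$, so $\der\psi$ is invertible there.

Suppose that $\psi(x)=\psi(x')$ for distinct $x,x'\in\overline{L_s}$. Both must be interior points of $M_1$. Let $\gamma$ be a geodesic tangent to the level set of $f$ at $\gamma(0)=x$. Then $\gamma(t)\in L_s$ for all small $t\neq0$. Let $\widetilde\gamma$ be the geodesic through $x'$ whose initial velocity has the same image under $\der\psi$ as that of $\gamma$. For small $t$ of at least one sign we have $\widetilde\gamma(t)\in L_s$, and for these $t$ we get $\psi(\widetilde\gamma(t))=\psi(\gamma(t))$. This contradicts the injectivity of $\psi$ on $L_s$.

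(ii) and (iii). By (i), each $\widehat M_i$ is obtained from $M_i$ by removing a collar. The closed collars are isometric and contain the geodesics tangent to their inner boundaries. So both $\p\widehat M_i$ are strictly convex, and they have the same ball bundle $\widehat B$.

A geodesic that leaves $\widehat M_i$ with exit covector $\widehat\eta\in\widehat B$ crosses the collar without returning. It reaches $\p M$ after a time $\theta(\widehat\eta)$ with an exit covector $\kappa(\widehat\eta)$. The maps $\kappa$ and $\theta$ do not depend on $i$, and $\kappa$ is injective. This proves (iii) and shows that
\[
\Sigma_i(x)=\kappa\big(\widehat\Sigma_i(x)\big)\subset\kappa(\widehat B)\qquad\text{for }x\in\inte\widehat M_i .
\]
If instead $x\in\inte M_i\setminus\inte\widehat M_i$, then a geodesic tangent to the leaf through $x$ never meets $\inte\widehat M_i$. Its exit covector lies in $\Sigma_i(x)\setminus\kappa(\widehat B)$. Therefore
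\[
\widehat\Sk_i(\inte\widehat M_i)=\{\kappa^{-1}(\Sigma);\ \Sigma\in\Sk_i(\inte M_i),\ \Sigma\subset\kappa(\widehat B)\},
\]
and the right-hand side does not depend on $i$.
\end{proof}

\appendix
\section{Two trapping manifolds with the same skies}

We attach a funnel to a Zoll sphere of revolution \cite[Chapter 4]{Besse}, first at one pole and then at the other. Surfaces of revolution were used in a related way in \cite{CK} to construct non-isometric metrics with conjugate geodesic flows.

\begin{proof}[Proof of theorem \ref{thm:example}]
Choose a smooth function $h$ supported in $(\pi/3,2\pi/3)$ with
\[
|h|<1,\qquad h(\pi-r)=-h(r),\qquad\int_0^{\pi/2}h(r)\,\der r\neq0 .
\]
In polar coordinates $(r,\omega)\in[0,\pi]\times S^{n-1}$ on $S^n$, let
\[
g_h=(1+h(r))^2\der r^2+\sin^2r\,\der\omega^2 .
\]
The antipodal map $A(r,\omega)=(\pi-r,-\omega)$ is an isometry from $g_h$ to $g_{-h}$.

Set $a=\pi/6$ and fix a unit vector based on $\{r=a\}$. Let $c_h$, $c_{-h}$ and $c_0$ be its geodesics for $g_h$, $g_{-h}$ and the round metric. They lie over one great circle of $S^{n-1}$ and have the same Clairaut constant $k\in[0,\sin a]$. The time that $c_h$ needs to cross the zone $\pi/3\leq r\leq2\pi/3$, and the angle through which it turns, are
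\[
\int_{\pi/3}^{2\pi/3}\frac{(1+h(r))\sin r}{\sqrt{\sin^2r-k^2}}\,\der r
\qquad\text{and}\qquad
\int_{\pi/3}^{2\pi/3}\frac{(1+h(r))\,k}{\sin r\sqrt{\sin^2r-k^2}}\,\der r .
\]
By the symmetry of $h$, neither depends on $h$. So the three geodesics are in the zone at the same times and coincide at all other times. In particular they are $2\pi$-periodic, and $\dot c_{-h}(\pi)=\der A(\dot c_h(0))$. It follows that
\begin{equation}
\label{eq:zoll}
A(c_h(t))=c_{-h}(t+\pi)\qquad\text{for all }t.
\end{equation}

Next choose a smooth function $w$ on $[-1,\pi]$ that is positive on $[-1,\pi)$, equals $\sin r$ for $r\geq a/2$, and satisfies $w'(-1)<0$. The metrics
\[
g^\pm=(1\pm h(r))^2\der r^2+w(r)^2\der\omega^2,\qquad -1\leq r\leq\pi,
\]
are smooth on a closed ball $M$ with center $r=\pi$. The boundary $r=-1$ is strictly convex. Define a bijection $\Theta\colon M\to M$ by $\Theta=A$ on the belt $\{a<r<\pi-a\}$ and $\Theta=\id$ elsewhere.

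Consider the geodesics of $g^+$ and $g^-$ that enter $M$ with the same velocity. They agree as long as $r\leq a$. They cannot be tangent to $\{r=a\}$, because a geodesic tangent to it is closed. If they cross it, then they traverse the parts of $c_h$ and $c_{-h}$ that lie in $\{r>a\}$, and they return to $\{r=a\}$ with the same velocity. Inside the cap $\{r\geq\pi-a\}$ the two arcs coincide. Inside the belt they are mapped onto each other by $A$, because of \eqref{eq:zoll}. The same applies to any later crossing.

Thus $\Theta$ maps the image of the first geodesic onto the image of the second. A covector belongs to the sky of an interior point exactly when that point lies on the corresponding geodesic. Since the metrics are reversible, we conclude that $\Sigma^+(x)=\Sigma^-(\Theta(x))$ for all $x\in\inte M$. The scattering data therefore agree.

An isometry would preserve the volume of the level sets of the distance to the boundary, as a function of that distance. For $g^\pm$ the last local maximum of this function is attained at $r=\pi/2$, at the distance
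\[
1+\frac\pi2\pm\int_0^{\pi/2}h(r)\,\der r .
\]
These two numbers differ, so the metrics are not isometric.
\end{proof}

\end{document}
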